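\documentclass{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{mathpazo}
\usepackage{a4wide}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\mult}{mult}

\title{A Direct Proof of the Cancellation Theorem for Segre Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
The Segre class $s(X,Y)\in A_*X$ of a closed subscheme $X\subset Y$ is built from the normal cone $C_XY$ in \cite[4.2]{Fulton}. We keep the conventions of that book: schemes are of finite type over a field $k$, and varieties are reduced and irreducible.

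Now let $Y$ be regularly embedded in a third scheme $Z$. Then $X$ has two Segre classes, and one would like them to differ only by the Chern class of the normal bundle:
\begin{equation}\label{eq-cancellation}
s(X,Y) = c(N_YZ|_X)\cap s(X,Z).
\end{equation}
This holds when $Z$ is a vector bundle over $Y$ and $Y$ is its zero section \cite[4.2.7]{Fulton}. It cannot hold in general \cite[4.2.8]{Fulton}: for a singular point of a plane curve, it would say that the multiplicity is one.

Lowengrub showed that it suffices for $Y\rightarrow Z$ to resemble a zero section in the formal neighborhood of each point.

\begin{thm}(\cite[Theorem 1]{Lowengrub})\label{thm-lowengrub}
Let $X\rightarrow Y$ be a closed embedding and $f:Y\rightarrow Z$ a regular embedding of varieties over a field of characteristic zero. Assume that for each closed point $y\in Y$ we can find a smooth morphism $\pi:P\rightarrow Y$ with a section $s$, and an isomorphism $\varphi:\hat{Z}\rightarrow\hat{P}$ with $\varphi\circ\hat{f}=\hat{s}$. Here $Y$, $Z$ and $P$ are completed at $y$, $f(y)$ and $s(y)$. Then formula (\ref{eq-cancellation}) holds.
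\end{thm}

He used this to study Riemann--Kempf formulas for integral curves, an application that we will not revisit. His proof first treats smooth $Y$ and $Z$, by the method used to construct Fulton's canonical class. It then reaches the general case through Artin approximation and functorial resolution of singularities. We know of no other proof in the literature.

In this paper we give a short proof which uses none of these tools. It also yields a stronger statement.

\begin{thm}\label{thm-main}
Let $k$ be any field and $Z$ a pure-dimensional $k$-scheme. Let $Y\rightarrow Z$ be a regular embedding of codimension $d$, and $X$ a closed subscheme of $Y$. Assume that for each closed point $x\in X$, the surjection of rings
\[
\hat{\OO}_{Z,x}\rightarrow\hat{\OO}_{Y,x}
\]
has a right inverse which is a ring homomorphism. Then formula (\ref{eq-cancellation}) holds.
\end{thm}

Thus the characteristic is arbitrary, the schemes may be reducible or non-reduced, and all we ask of $Y\rightarrow Z$ is a formal retraction at the points of $X$.

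The difficulty in either theorem is that the hypothesis is local, while an identity in $A_*X$ cannot be checked locally. Our way around it is to write down the global object first. The equations of $Y$ always define a section of a rank $d$ vector bundle on the projective completion of $C_XZ$. If this section is regular and cuts out the projective completion of $C_XY$, then (\ref{eq-cancellation}) is just the expansion of a top Chern class (section \ref{sec-super-regular}). These two properties of the section \emph{can} be checked in complete local rings, where they become evident (section \ref{sec-reduction}). So there is nothing to approximate or to glue. Section \ref{sec-example} illustrates the hypotheses and is not part of the proof.

\subsection{Acknowledgments}
Theorem \ref{thm-lowengrub}, and the insight that a formal local condition is enough, are due to Lowengrub. The intersection theory we use is all in \cite{Fulton}. In particular, the twisted normal bundle of section \ref{sec-super-regular} is modeled on the normal bundle of a proper transform \cite[B.6.10]{Fulton}, computed there when $X\rightarrow Y$ is regular as well. Another close predecessor is Keel's study of blowups and Segre classes for ideals of linear type \cite{Keel}. As we recall it, that work includes a formula like (\ref{eq-cancellation}) under a linearity assumption on the embedding of $X$. No such assumption is made here.

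Sequences whose initial forms are regular in an associated graded ring are a classical subject, treated by Valabrega and Valla \cite{VV} and by Sally \cite{Sally}, from whom we borrow the word ``super-regular''. The two steps below are elementary, and either one may be familiar to experts. Our contribution is the observation that together they prove the cancellation theorem.

\section{The Super-Regular Case}\label{sec-super-regular}
Throughout this section and the next, $Z$ has pure dimension $n$, the embedding $Y\rightarrow Z$ is regular of codimension $d$, and $X$ is a closed subscheme of $Y$. In particular, $Y$ has pure dimension $n-d$. We denote by $\JJ\subset\II\subset\OO_Z$ the ideal sheaves of $Y$ and $X$, and we put $N=N_YZ|_X$, so that $N^{\vee}=\JJ/\II\JJ$.

For an ideal $I$ in a ring $R$ we write $\gr_IR=\bigoplus_{m\geq 0}I^m/I^{m+1}$. For $u\in I$, we write $u^*$ for the class of $u$ in $I/I^2$.

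\begin{defn}
Let $x\in X$ be a closed point, and set $R=\OO_{Z,x}$, $I=\II_x$ and $J=\JJ_x$. We call $Y$ \emph{super-regular along $X$ at $x$} if $J$ has generators $u_1,\dots,u_d$ such that $u_1^*,\dots,u_d^*$ form a regular sequence in $\gr_IR$ and generate the kernel of the natural surjection
\[
\gr_IR\rightarrow\gr_{I/J}(R/J).
\]
\end{defn}

\begin{prop}\label{prop-super-regular}
If $Y$ is super-regular along $X$ at every closed point of $X$, then formula (\ref{eq-cancellation}) holds.
\end{prop}

Besides the projection formula, the proof uses two basic properties of the top Chern class. Recall that a section of a vector bundle is \emph{regular} if its components in a local trivialization form a regular sequence at each point where the section vanishes.

\begin{lem}(\cite[Example 3.2.16(ii) and Remark 3.2.3(b)]{Fulton})\label{lem-top-chern}
Let $E$ be a vector bundle of rank $d$ on a pure-dimensional scheme $W$.
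\begin{enumerate}
\item If $W'$ is the zero scheme of a regular section of $E$, then $[W']=c_d(E)\cap[W]$ in $A_*W$.
\item If $L$ is a line bundle on $W$, then $c_d(E\otimes L)=\sum_{i=0}^d c_i(E)\,c_1(L)^{d-i}$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of proposition \ref{prop-super-regular}]
Let $\GG=\gr_{\II}\OO_Z$ and $\GG'=\gr_{\II/\JJ}\OO_Y$, and consider the projective completions of the two normal cones,
\[
Q=\PP(C_XZ\oplus 1)=\Proj\GG[z],\qquad Q'=\PP(C_XY\oplus 1)=\Proj\GG'[z].
\]
They have pure dimensions $n$ and $n-d$ by \cite[B.6.6]{Fulton}. The surjection $\GG\rightarrow\GG'$ embeds $Q'$ in $Q$, compatibly with $\OO(1)$. Let $q:Q\rightarrow X$ be the projection and $\xi=c_1(\OO_Q(1))$. By the definition of the Segre class, the components of dimension $j$ are
\begin{equation}\label{eq-definition}
\begin{aligned}
s(X,Z)_j&=q_*\big(\xi^{n-j}\cap[Q]\big) &&\text{for } 0\leq j\leq n,\\
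s(X,Y)_j&=q_*\big(\xi^{n-d-j}\cap[Q']\big) &&\text{for } 0\leq j\leq n-d.
\end{aligned}
\end{equation}

The inclusion $\JJ\subset\II$ induces a map $N^{\vee}=\JJ/\II\JJ\rightarrow\II/\II^2$ into the degree one part of $\GG[z]$. This gives a map $q^*N^{\vee}\rightarrow\OO_Q(1)$, that is, a global section
\[
\sigma\in H^0\big(Q,\,q^*N\otimes\OO_Q(1)\big).
\]

We claim that $\sigma$ is regular, with zero scheme $Q'$. It is enough to check this at the closed points of $Q$, and each of them lies over a closed point $x\in X$. Choose $u_1,\dots,u_d$ as in the definition. They give a basis of $N^{\vee}_x$, in which the components of $\sigma$ are the linear forms $u_1^*,\dots,u_d^*\in\GG_x[z]$. By hypothesis, these forms are a regular sequence and generate the homogeneous ideal $\ker(\GG_x[z]\rightarrow\GG'_x[z])$ of $Q'$. Both properties pass to the fractions $u_i^*/g$ on the chart where a linear form $g$ is nonzero, because $\GG_x[z][g^{-1}]$ is the ring of Laurent polynomials in $g$ over the coordinate ring of that chart. This proves the claim.

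Lemma \ref{lem-top-chern} now gives
\[
[Q']=c_d\big(q^*N\otimes\OO_Q(1)\big)\cap[Q]=\sum_{i=0}^d c_i(q^*N)\,\xi^{d-i}\cap[Q].
\]
Substituting this in (\ref{eq-definition}) and using the projection formula, we find for $0\leq j\leq n-d$ that
\[
s(X,Y)_j=\sum_{i=0}^d c_i(N)\cap q_*\big(\xi^{n-j-i}\cap[Q]\big)=\sum_{i=0}^d c_i(N)\cap s(X,Z)_{j+i}.
\]
This is the $j$-dimensional component of (\ref{eq-cancellation}). There are no other components, since $\dim X\leq n-d$.
\end{proof}

\section{Reduction to the Super-Regular Case}\label{sec-reduction}
It remains to show that a formal retraction forces super-regularity.

\begin{lem}\label{lem-retraction}
Let $R$ be a Noetherian local ring and $J\subset I$ proper ideals, with $J$ generated by a regular sequence $u_1,\dots,u_d$. Suppose that $\hat{R}\rightarrow\hat{R}/J\hat{R}$ has a right inverse which is a ring homomorphism. Then $u_1^*,\dots,u_d^*$ form a regular sequence in $\gr_IR$ and generate the kernel of $\gr_IR\rightarrow\gr_{I/J}(R/J)$.
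\end{lem}

\begin{proof}
The extension $R\rightarrow\hat{R}$ is faithfully flat. By flatness, the $u_i$ remain a regular sequence in $\hat{R}$, and the formation of both graded rings commutes with $-\otimes_R\hat{R}$. The conclusions say that certain sequences of $R$-modules are exact, so they may be checked after tensoring with $\hat{R}$. We can therefore assume that $R$ is complete.

Use the right inverse to view $A=R/J$ as a subring of $R$, and consider the map
\[
A[\![t_1,\dots,t_d]\!]\rightarrow R,\qquad t_i\mapsto u_i.
\]
The source is complete for the $(t)$-adic filtration and the target for the $J$-adic one. The induced map of graded rings is the canonical map $A[t_1,\dots,t_d]\rightarrow\gr_JR$, which is bijective because the $u_i$ form a regular sequence \cite[Theorem 16.2]{Matsumura}. Hence our map is bijective as well, and we identify $R$ with $A[\![u_1,\dots,u_d]\!]$.

Let $\fa=I/J\subset A$. Then $I$ consists of the series whose constant term lies in $\fa$. With the convention that $\fa^r=A$ for $r\leq 0$, it follows that
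\[
I^m=\Big\{\sum_{\alpha}a_{\alpha}u^{\alpha}\ :\ a_{\alpha}\in\fa^{m-|\alpha|}\text{ for all }\alpha\Big\}.
\]
Indeed, multiplying out $m$ elements of $I$ gives a series of this form. Conversely, such a series is the sum of an element of $J^m$ and finitely many terms $a_\alpha u^\alpha\in I^{m-|\alpha|}J^{|\alpha|}\subset I^m$. Taking successive quotients, we get
\[
I^m/I^{m+1}=\bigoplus_{|\alpha|\leq m}\big(\fa^{m-|\alpha|}/\fa^{m-|\alpha|+1}\big)\,(u^*)^{\alpha}.
\]
In other words, $\gr_IR$ is the polynomial ring $(\gr_{\fa}A)[u_1^*,\dots,u_d^*]$, and the map to $\gr_{\fa}A$ sets the variables to zero. Both conclusions follow.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm-main}]
Lemma \ref{lem-retraction}, applied to $R=\OO_{Z,x}$, shows that $Y$ is super-regular along $X$ at every closed point $x\in X$. Now apply proposition \ref{prop-super-regular}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm-lowengrub}]
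The variety $Z$ is pure-dimensional, and $f$ has constant codimension since $Y$ is connected. At each closed point of $Y$ we have
\[
(\hat{\pi}\circ\varphi)\circ\hat{f}=\hat{\pi}\circ\hat{s}=\mathrm{id}_{\hat{Y}}.
\]
So pullback along $\hat{\pi}\circ\varphi$ is the right inverse required in theorem \ref{thm-main}.
\end{proof}

\begin{rem}
The smooth case needs no separate treatment. If $Y$ is smooth over $k$, the infinitesimal lifting property lifts $\OO_{Y,x}\rightarrow\hat{\OO}_{Y,x}$ successively to each $\hat{\OO}_{Z,x}/\JJ_x^m\hat{\OO}_{Z,x}$, and hence to $\hat{\OO}_{Z,x}$. This lift is a local homomorphism, so it extends by continuity to the right inverse that theorem \ref{thm-main} asks for.
\end{rem}

\section{Example: Multiplicities of Hyperplane Sections}\label{sec-example}
We finish by comparing our hypotheses in a case where everything can be computed. Let $Z\subset\Aff^{r+1}_k$ be a hypersurface through the origin $o$, with equation $F(x_1,\dots,x_r,u)$ not divisible by $u$. Let $Y$ be the Cartier divisor $u=0$ on $Z$, and let $X=\{o\}$. By \cite[4.3]{Fulton}, formula (\ref{eq-cancellation}) then reads
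\[
\mult_oY=\mult_oZ.
\]

Let $F_m$ be the nonzero homogeneous part of $F$ of lowest degree $m$. Then $\mult_oZ=m$, and the tangent cone of $Z$ has coordinate ring $k[x,u]/(F_m)$. If $u$ does not divide $F_m$, then $u^*$ is a nonzerodivisor in this ring, and the quotient $k[x]/(F_m(x,0))$ is the coordinate ring of the tangent cone of $Y$. So $Y$ is super-regular along $X$. If $u$ divides $F_m$, then $F(x,0)$ vanishes to order greater than $m$ and the formula fails. For these embeddings, super-regularity is therefore equivalent to (\ref{eq-cancellation}).

A formal retraction is a stronger requirement. Take $F=x_1x_2+x_3^2+x_3u$, which falls under the first case. Here $Y$ and $Z$ are their own tangent cones, and each is singular exactly at $o$. If there were a formal retraction at $o$, the proof of lemma \ref{lem-retraction} would give $Z\cong Y\times\Aff^1_k$, which is singular along a line. Thus proposition \ref{prop-super-regular} also covers embeddings of varieties to which theorem \ref{thm-lowengrub} does not apply.

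\end{document}
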